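\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Square Root Temperature Variation of the Penetration Depth in $d$-Wave Thin Films with Weak Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We have calculated the low temperature penetration depth $\lambda(T)$ of a $d$-wave film containing both impurities and weak links. Such a film is expected to follow a $T^2$ law. Within the self-consistent $t$-matrix theory, and for any scattering strength, we find instead $\lambda(T)-\lambda(0)\propto -T^{1/2}$. A boundary enters through a single number, which we obtain in closed form for a low angle grain boundary. $\lambda(T)$ has a minimum which impurity broadening does not remove. Compact defects give a term proportional to $-T$. When only impurities are present, quantum interference gives $-T\ln(1/T)$. The $T^2$ law is therefore an intermediate regime, and the behavior below it identifies the defects.
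\end{abstract}
\maketitle

The penetration depth remains one of the main probes of gap nodes. Clean YBCO crystals show the linear variation expected for $d$-wave pairing \cite{hardy}, while films often show a $T^2$ law. De Vaulchier {\it et al.} \cite{vaulchier} measured the absolute value of $\lambda$ together with its variation. They found the linear law in a film with $\lambda(0)=1750$~\AA, and the quadratic law in a film with $\lambda(0)=3600$~\AA. They concluded that the first is intrinsic, and ascribed the second to defects such as weak links. The law which weak links actually produce was left open. Three descriptions of imperfect films are in use: (i) impurities create a residual density of states and give a $T^2$ law below an energy $\gamma$ \cite{hg}, which is still the basis of the most detailed analyses \cite{leehone}. (ii) Links and domains are treated as local inductances \cite{hylton,prozorov}, whose temperature dependences are averaged. (iii) Boundaries bind zero energy Andreev states, and their paramagnetic response gives an upturn of $\lambda(T)$, which has been observed \cite{walter}. Isolated resonant impurities act similarly \cite{tsai}. In the theory of Barash, Kalenkov and Kurkij\"arvi \cite{barash}, which is the closest to ours, impurities broaden the bound states, the upturn saturates quadratically, and the minimum of $\lambda$ disappears when the broadening is large. Self-consistent solutions near a surface have also been studied \cite{golubov,zare}, but we know of none which leads to another asymptotic law. This paper shows that the $T^2$ law fails at low temperature, and replaces it by Eqs.~(\ref{main}), (\ref{compact}) and (\ref{wl}). The reason is that a dirty $d$-wave superconductor has a diffusive mode in the imaginary $s$-wave channel. This mode is known \cite{senthil,yashenkin}, as is the logarithmic divergence of its uniform susceptibility \cite{florens}. A uniform superflow does not couple to it in a homogeneous film. We show that a weak link provides the coupling, and we calculate the resulting response.\\

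We consider one CuO$_2$ plane of area $\mathcal A$ and set $\hbar=k_B=1$. Without current the Bogoliubov Hamiltonian is $H_0=\hat\xi\tau_3+\hat\Delta\tau_1$. The real symmetric operators $\hat\xi$ and $\hat\Delta$ contain all the boundaries, barriers and holes of the film. We assume a single pairing channel, no magnetic scattering, and no spontaneous breaking of time reversal. In the gauge where $\hat\Delta$ stays real, a uniform vector potential $A$ gives $H=H_0-AJ+O(A^2)$. Here $J$ is the current operator weighted by the local pattern of superflow. It is imaginary, antisymmetric and proportional to $\tau_0$. The free energy is stationary with respect to this pattern and to the gap amplitude, so both can be frozen at their $T=0$ values when we look for the leading thermal correction. With $d_0$ the distance between planes and $\omega_n=(2n+1)\pi T$, the inverse sheet inductance $K=d_0/\mu_0\lambda^2$ is
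\begin{equation}
K=2T\sum_{n\ge0}Y(\omega_n)+{\rm const},\qquad
Y(\omega)=-\frac1{\mathcal A}\,\partial_A^2\,\overline{\ln\det(\omega+iH)},
\label{K}
\end{equation}
where the bar is the impurity average. By the Euler--Maclaurin formula with a singular end point, terms $c\,\omega^k$ and $c\ln\omega$ in the small $\omega$ expansion of $Y$ contribute to $K(T)-K(0)$ respectively
\begin{equation}
2cT(2\pi T)^k\,\zeta(-k,\tfrac12)\qquad{\rm and}\qquad c\,T\ln2 ,
\label{EM}
\end{equation}
where $\zeta$ is the Hurwitz function. A constant contributes nothing, and a smooth $Y$ gives the $T^2$ law.

We treat point impurities, of density $n_i$ and arbitrary potential $V$, in the self-consistent $t$-matrix approximation:
\[
G=(\omega+iH_0+\Sigma)^{-1},\qquad \Sigma({\bf r})=n_it({\bf r}),\qquad
t^{-1}=(iV\tau_3)^{-1}+G({\bf r},{\bf r}).
\]
For any geometry $G^T=G$ and $\tau_2G\tau_2=G^\dagger$. Hence $G({\bf r},{\bf r})$ and $t$ have the form $a_0+ia_1\tau_1+ia_3\tau_3$ with real coefficients. It follows that $w({\bf r})=n_itt^\dagger$ is a positive number, and that $n_it\tau_2t=w\tau_2$. The Hermitian part of $G^{-1}$ is $\tilde\omega=\omega+wG_0$, with $G_0=\frac12{\rm tr}\,G({\bf r},{\bf r})$. Far from the defects and for $\omega\to0$, we have $\tilde\omega\to\gamma>0$ and $G_0\to\pi\nu/2$, which defines the residual density of states $\nu$.

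To first order in $A$, $\delta G=-G(\delta\Sigma-iAJ)G$ and $\delta\Sigma=-n_i\,t\,\delta G({\bf r},{\bf r})\,t$. Since $J$ is antisymmetric, so are the $2\times2$ matrices $\delta G({\bf r},{\bf r})$ and $\delta\Sigma$. We can therefore write $\delta\Sigma=-iA\,b({\bf r})\tau_2$, which is an imaginary $s$-wave pair potential. We obtain
\begin{gather}
\frac{b({\bf r})}{w({\bf r})}-\int R({\bf r},{\bf r}')\,b({\bf r}')\,d^2r'=s({\bf r}),
\label{ladder}\\
R=\tfrac12{\rm tr}[\tau_2G({\bf r},{\bf r}')\tau_2G({\bf r}',{\bf r})]=\tfrac12\sum_{ij}|G_{ij}({\bf r},{\bf r}')|^2,\qquad
s=\tfrac12{\rm tr}[\tau_2(GJG)({\bf r},{\bf r})].\nonumber
\end{gather}
Inserting $\delta G$ in $\partial_A\overline{\ln\det(\omega+iH)}={\rm Tr}(iG\,\partial_AH)$ gives $Y=Y_0+Y_v$. The term $Y_0$ is the response at fixed $\Sigma$, and $Y_v=-(2/\mathcal A)\int sb\,d^2r$ is the vertex correction.

The kernel $R$ is positive and symmetric. It also obeys a sum rule, like the kernel of de Gennes at $T_c$ \cite{degennes}: the diagonal of the identity $G+G^\dagger=2G^\dagger\tilde\omega G$ gives $\int R({\bf r},{\bf r}')\tilde\omega({\bf r}')d^2r'=G_0({\bf r})$. With $b=\tilde\omega\phi$ and $\rho=\tilde\omega s$, Eq.~(\ref{ladder}) becomes
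\begin{gather}
\omega\frac{\tilde\omega}{w}\,\phi({\bf r})+\int\tilde\omega({\bf r})R({\bf r},{\bf r}')\tilde\omega({\bf r}')\,[\phi({\bf r})-\phi({\bf r}')]\,d^2r'=\rho({\bf r}),
\label{walk}\\
Y_v=-\frac2{\mathcal A}\int\rho\,\phi\,d^2r .\nonumber
\end{gather}
Within the $t$-matrix theory this holds for every microstructure. It describes a random walk with a source $\rho$ and a loss rate proportional to $\omega$. The left side is a positive operator, so the vertex correction is always paramagnetic. In a homogeneous tetragonal region, and for small $\omega$ and slowly varying $\phi$, it reduces to
\begin{equation}
\frac{\pi\nu}{4}\,(2\omega-D\nabla^2)\,\phi=\rho,\qquad \pi\nu D=2\gamma^2\!\int x^2R\,d^2r .
\label{diff}
\end{equation}
$D$ is the quasiparticle diffusion constant. We set $\kappa=\pi^2\nu D$, so that the residual thermal conductance of a plane is $\kappa T/3$. For weak disorder $\kappa=v_F/v_\Delta+v_\Delta/v_F$ \cite{durst}. In a homogeneous film $\rho=0$ by inversion symmetry, and $Y_v$ vanishes.

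The components of $\Sigma$ which are even under time reversal have no diffusion pole. Indeed in the quasiclassical bulk their kernel is a positive $2\times2$ matrix of rank two, with trace $wR({\bf q})\le1$, so both eigenvalues stay below one. We accordingly take $G$, $w$, $R$, $\rho$ and $Y_0$ to be smooth in $\omega$ down to zero, and to recover their bulk values at a distance $\ell\sim v_F/\gamma$ from a defect. This is the regularity on which the usual $T^2$ law rests. An integrable tail of $\rho$, due to the readjustment of the flow, would only change subleading terms.\\

We now consider a straight boundary at $x=0$, with any misorientation, any internal structure and any nonzero transparency. Its source per unit length at $\omega\to0$ is
\[
Q=\int\rho(x)\,dx .
\]
For $|x|\gg\ell$, Eq.~(\ref{diff}) gives $\phi=\phi_\pm e^{-|x|/L_\omega}$ on the two sides, with $L_\omega=(D/2\omega)^{1/2}$. The flux of walkers near the boundary is bounded by a constant times $\int|\rho|dx$, and it meets a finite resistance. The variation of $\phi$ across the boundary region, and in particular $\phi_+-\phi_-$, therefore stays bounded as $\omega\to0$. When we integrate Eq.~(\ref{walk}) over $x$ the second term cancels by antisymmetry, and there remains
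\[
\frac{\pi\omega}{2}\left[\nu L_\omega(\phi_++\phi_-)+O(\phi_\pm)\right]=Q .
\]
Thus $\phi=Q/\pi\nu\omega L_\omega+O(1)$ wherever $\rho$ is appreciable. If the film has a length $n_b$ of boundaries per unit area, separated by more than $L_\omega$,
\begin{equation}
Y_v=-\frac{4n_bQ^2}{\pi\nu\,(2\omega D)^{1/2}}+O(1),
\label{Yv}
\end{equation}
where $Q^2$ is averaged over the boundaries. The remainder starts with a constant, which drops out of (\ref{EM}), and continues with higher powers of $\omega^{1/2}$. Using $\zeta(\frac12,\frac12)=-0.605$ we reach our main result:
\begin{equation}
K(T)-K(0)\simeq-4\sqrt\pi\,\zeta(\tfrac12,\tfrac12)\,\frac{n_bQ^2}{\kappa}\sqrt{DT}
=4.29\,\frac{n_bQ^2}{\kappa}\sqrt{DT}.
\label{main}
\end{equation}
The superfluid density {\it increases} with temperature, and $\lambda(T)$ starts downward with infinite slope. For an opaque wall the walk spreads on one side only, and the right side of (\ref{main}) is doubled. The law holds when $L_\omega$, taken at $\omega=\pi T$, is smaller than the grain size and larger than $\ell$. The boundary must also hold fewer low energy states than the strip of width $L_\omega$ around it.

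It remains to show that $Q\ne0$. A twofold axis normal to the planes reverses $\rho$, so $Q$ vanishes for a plain barrier inside a single crystal. A misoriented boundary has no such axis. To calculate $Q$ we use the Eilenberger equations \cite{eilenberger}. We write $G({\bf r},{\bf r})=\pi N_0\langle g-if\tau_1+h\tau_2\rangle$, where $N_0$ is the normal density of states per spin and the brackets denote the Fermi surface average. Then
\[
{\bf v}\!\cdot\!\nabla f=2zh,\qquad {\bf v}\!\cdot\!\nabla h=2(zf-\Delta g),\qquad {\bf v}\!\cdot\!\nabla g=-2\Delta h ,
\]
with $z=\tilde\omega-iAev_a$, and $v_a$ the velocity along the flow. Here $\Delta$ includes the anomalous self-energy. When $v_a$ is constant along each trajectory, $s=-\pi eN_0\langle v_a\partial_zh\rangle$, where $\partial_z$ is the response to a uniform shift of $z$. Differentiating the first equation gives
\[
2\tilde\omega\,\partial_zh={\bf v}\!\cdot\!\nabla(\partial_zf)-\frac{{\bf v}\!\cdot\!\nabla f}{\tilde\omega}.
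\]
In the bulk $f=\Delta/E$ and $g=\gamma/E$, with $E=(\gamma^2+\Delta^2)^{1/2}$, so that $\partial_zf=-fg^2/\gamma$. Integrating along each trajectory we find
\begin{equation}
Q=\frac{\pi eN_0}{2}\left\langle v_a|v_x|\left(\frac{[fg^2]}{\gamma}+\int\frac{df}{\tilde\omega}\right)\right\rangle ,
\label{Q}
\end{equation}
where $[\,\cdot\,]$ is the change from the beginning to the end of the trajectory. For a specular (110) wall with the flow parallel to it, the average runs over outgoing directions, and $[f]$ has the sign of $v_a$ on all of them. All the terms of (\ref{Q}) then add, provided $f$ recovers monotonically away from the wall.

No such proviso is needed for a transparent low angle boundary. We take a circular Fermi surface and $\Delta=\Delta_0\cos2(\theta-\alpha)$, where $\alpha$ jumps by $\delta\alpha$ and $\theta$ is measured from the normal. To first order in $\delta\alpha$ we may set $\tilde\omega=\gamma$ in (\ref{Q}). The result then depends only on the bulk values on the two sides, so the self-consistent profiles of $\Delta$ and $\Sigma$ drop out. The localized change of the flow drops out as well, since it acts on a homogeneous medium, where its total source is zero. If the flow makes an angle $\theta_a$ with the normal,
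\[
\langle v_av_x\,f(1+g^2)\rangle=\tfrac12v_F^2\,C\cos(\theta_a-2\alpha),\qquad
C=\langle\cos2(\theta-\alpha)\,f(1+g^2)\rangle .
\]
$C$ is positive for every $\gamma$, and tends to $2/\pi$ for $\gamma\ll\Delta_0$. Taking the jump of this expression, we get
\begin{equation}
Q=\frac{\pi C}{2}\,\frac{eN_0v_F^2}{\gamma}\,\delta\alpha\,\sin(\theta_a-2\alpha),
\label{Qsmall}
\end{equation}
for $2\Delta_0\delta\alpha\ll\gamma$. The singular term is thus present for any impurity concentration compatible with superconductivity.\\

We now examine the consequences for experiment. For $\gamma\ll\Delta_0$ the same model gives $K(0)=e^2N_0v_F^2$ and $R({\bf q})=\pi N_0\langle E/[E^2+({\bf v}\!\cdot\!{\bf q})^2/4]\rangle$. Hence $\kappa=\pi N_0v_F^2/\Delta_0$ and $D=v_F^2/[4\gamma\ln(4\Delta_0/\gamma)]$. The usual impurity term follows from (\ref{EM}) and $Y_0=\pi e^2N_0v_F^2\langle\Delta^2/(\tilde\omega^2+\Delta^2)^{3/2}\rangle$, with $d\tilde\omega/d\omega\simeq1/2$ at the unitary limit. For randomly oriented boundaries we obtain
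\begin{equation}
\frac{\lambda(T)-\lambda(0)}{\lambda(0)}\simeq-0.34\,n_b\,\delta\alpha^2\,\frac{\Delta_0\sqrt{DT}}{\gamma^2}+\frac{\pi T^2}{12\gamma\Delta_0}.
\label{lambda}
\end{equation}
This has a minimum at
\[
T_m=\left(0.33\,n_b\,\delta\alpha^2\Delta_0^2\sqrt D/\gamma\right)^{2/3}.
\]
For grains of size $L$, $T_m$ varies as $L^{-2/3}$, while the lower limit of validity of (\ref{main}) varies as $L^{-2}$. A minimum therefore exists for large enough grains, however broad the bound states are. Its disappearance in Ref.~\cite{barash} comes from letting $A$ enter only through a shift of the frequency, which amounts to keeping $Y_0$ alone.

For an order of magnitude we take $v_F=2.5\times10^5$~m/s, $\Delta_0=250$~K, $\gamma=25$~K, $\delta\alpha=2^\circ$ and $n_b=2/(0.5\,\mu{\rm m})$. Then $T_m\approx0.5$~K, and the minimum is somewhat less than $0.1$~\AA\ deep. The effect is small here because of the factor $\delta\alpha^2\approx10^{-3}$, which is absent for large angle boundaries or for the internal surfaces made by irradiation \cite{walter}.

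At a measuring frequency $\Omega$ the two propagators of the ladder carry different frequencies. When these have opposite signs, the source of the diffusive mode is ${\rm tr}(GJG^\dagger)({\bf r},{\bf r})$. It vanishes at low frequency, because transposition and conjugation by $\tau_2$ turn it into opposite quantities. When they have the same sign, $2\omega$ in (\ref{Yv}) is replaced by their sum, which continues to $2\omega-i\Omega$. Eq.~(\ref{main}) therefore holds with $\zeta(\frac12,\frac12-i\Omega/4\pi T)$ in place of $\zeta(\frac12,\frac12)$. For $\Omega\gg T$ the cusp is cut off, and the same term appears in the sheet conductivity $K/(-i\Omega)$ as an absorption
\begin{equation}
\sigma_1(\Omega)=2\sqrt2\,\frac{n_bQ^2}{\kappa}\left(\frac D\Omega\right)^{1/2}.
\label{sigma}
\end{equation}
The data of Ref.~\cite{vaulchier} were taken above 5~K, and their lowest frequency, 120~GHz, corresponds to 5.8~K. They could not have shown the cusp. Eqs.~(\ref{main}) and (\ref{sigma}) have the same coefficient, so a low frequency measurement of both $\lambda$ and $\sigma_1$ would test them without adjustable parameter.\\

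We turn to films without long boundaries. A compact defect with no twofold axis, such as an irregular hole or precipitate, is a point source in (\ref{diff}). So is a grain smaller than $L_\omega$. Let $P=\int\overline{\rho({\bf r})\rho(0)}\,d^2r\ge0$ be the noise power of these sources. Then
\[
Y_v=-\frac{8P}{\pi\nu}\int\frac{d^2q}{(2\pi)^2}\frac1{Dq^2+2\omega}=\frac{2P}{\kappa}\ln\omega+\ldots,
\]
and (\ref{EM}) gives
\begin{equation}
K(T)-K(0)\simeq 2\ln2\,\frac{P}{\kappa}\,T .
\label{compact}
\end{equation}
This is a linear law whose sign is opposite to the intrinsic one.

Even when only impurities are present, interference generates such a term. To obtain it we must go beyond the $t$-matrix approximation. We use the nonlinear sigma model \cite{senthil}, which is controlled for $\kappa\gg1$, and we sum the leading powers of $\kappa^{-1}\ln(\gamma/\omega)$. We write $\det^n(\omega+iH)$, with $n\to0$, as a Grassmann integral over the eigencomponents $\psi_\pm$ of $\tau_2$. The off-diagonal block of $H_0$ is symmetric. At $\omega=A=0$ the action is therefore invariant under independent $Sp(2n)$ rotations of $\chi_L=(\bar\psi_+,\psi_-)$ and $\chi_R=(\bar\psi_-,\psi_+)$. The other terms are $\chi_L^T\epsilon\,(\omega+AJ\Lambda)\chi_R$, where $\epsilon$ is the symplectic unit and $\Lambda={\rm diag}(i,-i)\otimes1_n$. Hence $\omega$ and $A\Lambda$ enter the low energy action multiplied by the soft field $U\in Sp(2n)$. Inversion forbids a term linear in $A$, which leaves
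\begin{equation}
\mathcal S=\int d^2r\left\{\frac{\pi\nu}{8}\left[D\,{\rm Tr}\,\nabla U\!\cdot\!\nabla U^\dagger-4\omega\,{\rm Tr}\,U\right]+\frac{A^2}{4}\left[\pi\sigma_0O_1-2P\,O_2\right]\right\},
\label{action}
\end{equation}
with $O_1={\rm Tr}(\Lambda U\Lambda U)$ and $O_2=({\rm Tr}\,\Lambda U)^2$.

The first two coefficients are fixed by (\ref{diff}) and by $\partial_\omega\overline{\ln\det(\omega+iH)}=\pi\nu\mathcal A$. The last one comes from averaging over a random source $A\rho\,{\rm Tr}\,\Lambda U$, and $P$ now includes the short distance noise of impurity clusters. To identify $\sigma_0$, we give the replicas frequencies $\eta_\alpha\omega$ with $\eta_\alpha=\pm1$, and we let $A$ be a symmetric off-diagonal matrix $A_{\alpha\beta}$. At the saddle point $U={\rm diag}(\eta_\alpha)$ the $O_1$ term equals $-\frac\pi2\sigma_0\sum A_{\alpha\beta}^2\eta_\alpha\eta_\beta$. Second order perturbation theory gives $-\frac12\sum A_{\alpha\beta}^2{\rm Tr}(G_\alpha JG_\beta J)/\mathcal A$, where now $G_\pm=(\pm\omega+iH)^{-1}$. Since $G_+-G_-\to2\pi\delta(H)$, comparing the parts in $\eta_\alpha\eta_\beta$ gives $\sigma_0=\pi{\rm Tr}[J\delta(H)J\delta(H)]/\mathcal A$. This is the Kubo formula for the residual quasiparticle conductivity.

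Let $T_a$ be the generators of $Sp(2n)$, with ${\rm Tr}\,T_aT_b=\delta_{ab}$, and let $\kappa_l$ be the conductance at the scale $\ell e^l$. Eliminating a shell $dl$ multiplies $U$ by $e^{i\xi_aT_a}$, where by (\ref{action}) $\langle\xi_a\xi_b\rangle=\delta_{ab}\,du$ and $du=2\,dl/\kappa_l$. The standard one loop flow of this model \cite{senthil} is $d\kappa_l/dl=-(n+1)$ in our normalization. At $n=0$ we therefore have $u=2\ln(\kappa/\kappa_l)$, and the flow stops at $l=\frac12\ln(\gamma/\omega)$. For $X$ in the group,
\[
\sum_aT_aXT_a=\tfrac12({\rm Tr}X+X^{-1}),\qquad
\sum_a({\rm Tr}\,T_aX)^2=\tfrac12{\rm Tr}X^2-n .
\]
Expanding to second order in $\xi$, with $X=\Lambda U$, we get
\[
\frac{dO_1}{du}=-(n+\tfrac12)O_1-\tfrac12O_2-n,\qquad
\frac{dO_2}{du}=-(n+\tfrac12)O_2-\tfrac12O_1+n .
\]
The initial values are $O_1=-2n$ and $O_2=0$. For $n\to0$ the solution is $O_1/n=-1-u-e^{-u}$ and $O_2/n=1+u-e^{-u}$. Up to smooth terms,
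\begin{equation}
Y=-\frac{\pi\sigma_0}{2}\left(u+e^{-u}-1\right)-P\left(1+u-e^{-u}\right).
\label{Ywl}
\end{equation}
The first term starts at order $u^2$, that is at two loops, and its coefficient agrees with an independent random matrix calculation \cite{check}. Since $Y$ varies slowly with $\ln\omega$, Eq.~(\ref{EM}) gives $K(T)-K(0)=T\ln2\,(dY/d\ln\omega)_{\omega=T}$. With $\kappa_T=\kappa-\frac12\ln(\gamma/T)$, this is
\begin{equation}
K(T)-K(0)\simeq\frac{T\ln2}{\kappa_T}\left[\frac{\pi\sigma_0}{2}\left(1-\frac{\kappa_T^2}{\kappa^2}\right)+P\left(1+\frac{\kappa_T^2}{\kappa^2}\right)\right],
\label{wl}
\end{equation}
as long as $\kappa_T\gg1$. For $\kappa_T\to\kappa$ we recover (\ref{compact}), together with the term $\frac\pi2\ln2\,(\sigma_0/\kappa^2)\,T\ln(\gamma/T)$. This term is less than one percent of the intrinsic linear term for $\kappa\approx14$ and $\ln(\gamma/T)\approx5$. It nevertheless overtakes the $T^2$ term, of order $\sigma_0T^2/\gamma$, below $T\sim\gamma\ln\kappa/\kappa^2$. This is far above the temperature $\gamma e^{-2\kappa}$ at which the quasiparticles localize.\\

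Our results are collected in Table~\ref{table1}. They are derived for quasiparticles without residual interactions, as is the $T^2$ law itself. An interaction in the $s$-wave channel is expected to add logarithmic factors, and magnetic scattering would cut off the diffusion pole. Hopping between planes does not affect (\ref{main}) when the boundaries cross the whole film, but (\ref{compact}) and (\ref{wl}) assume two-dimensional diffusion. We do not claim to explain the quadratic law seen above 5~K in the poor film of Ref.~\cite{vaulchier}, which lies outside our range of validity. In summary, the extrinsic part of $\lambda(T)$ in a dirty $d$-wave film is singular at low temperature, and its sign is opposite to that of the intrinsic part. Weak links give a square root cusp, which distinguishes them from impurities in a way that the $T^2$ law cannot.

\begin{table}[h]
\caption{Leading low temperature variation of the penetration depth of a $d$-wave film with a residual density of states. The first line is the previously accepted law.\label{table1}}
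\begin{ruledtabular}
\begin{tabular}{llll}
Defects & Treatment & $\lambda(T)-\lambda(0)$ & Eq.\\
\colrule
Impurities only & $t$-matrix \cite{hg} & $+T^2$ & \\
Impurities and boundaries & $t$-matrix & $-T^{1/2}$ & (\ref{main})\\
Impurities and compact defects & $t$-matrix & $-T$ & (\ref{compact})\\
Impurities only & sigma model & $-T\ln(\gamma/T)$ & (\ref{wl})\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
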